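\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sz}{\mathsf{z}}

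\title[SGD and ReLU networks]{Stochastic gradient descent for ReLU networks has no universal mean-field limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is shown that the mean-field limit of stochastic gradient descent does not extend to shallow ReLU networks trained on a finite data set. For almost every configuration of at least four inputs in dimension at least two, and for an open set of labels, the limits of infinite width and vanishing learning rate depend on the batch size. The standard Gaussian initialization is included.

The cause is a branching of neurons whose outer weight changes sign while they slide along a kink. It occurs under an explicit open condition on the data, which typical high-dimensional data satisfy. Under this condition, stochastic gradient descent at large finite width has no deterministic limit as the learning rate vanishes, and the mean-field equation has more than one solution.
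\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mean-field theory describes the training of a wide shallow neural network through the distribution of its neurons. For smooth activation functions this distribution converges, as the width tends to infinity and the learning rate to zero, to the Wasserstein gradient flow of the loss \cite{CB18,MMN,RV,SS}. Much of the appeal of this theorem lies in its universality. The limit is determined by the loss and the initial distribution. It depends neither on the batch size nor on how the two limits are coupled. The sampling noise of stochastic gradient descent (SGD) shows up only in the fluctuations around it \cite{DGMN,GGK}.

The rectified linear unit (ReLU) is not smooth. If the input distribution is sufficiently spread out, averaging over the data restores the regularity of the velocity field \cite{Wo}. For a finite training set the field is discontinuous, and it has remained open whether the mean-field theorem holds. One might expect that it does, since the discontinuities form a Lebesgue null set and the usual initializations have densities. In this work we prove that it fails.

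Let $(\theta_i,y_i)\in\R^d\times\R$, $i=0,\dots,n-1$, be the training set. A neuron is a point $x=(a,w)\in\R\times\R^d$, and its output on the $i$-th input is $\Phi_i(x)=a(w\cdot\theta_i)_+$. A network whose neurons have distribution $\mu$ has the residuals and the loss
\[
 r_i(\mu)=y_i-\langle\Phi_i,\mu\rangle,\qquad \frac1{2n}\sum_i r_i(\mu)^2 .
\]
Set $g_i(x,s)=\big((w\cdot\theta_i)_+,\,s\,a\theta_i\big)$. SGD with width $M$, learning rate $\alpha$ and batch size $P$ is the recursion
\begin{equation}\label{eq:sgd}
 x_j^{k+1}=x_j^k+\alpha\sum_i\xi_i^k\,r_i(\mu^k)\,g_i\big(x_j^k,\I_{\{w_j^k\cdot\theta_i>0\}}\big),
 \qquad \mu^k=\frac1M\sum_{j=1}^M\delta_{x_j^k}.
\end{equation}
Here $\xi^k_i$ is the frequency of the $i$-th point in the $k$-th batch, and the batches consist of $P$ independent uniform samples each. Unless stated otherwise, the $x_j^0$ are independent with law $\mu_0$. Our first main result is the following.

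\begin{theorem}[See Theorem~\ref{thm:batch}]
Let $d\ge2$ and $n\ge4$, and suppose that no two inputs are parallel or orthogonal. Let $\mu_0$ have a finite second moment and a positive continuous density. For a non-empty open set of labels there is a batch size $P$ such that SGD with batch size $1$ and SGD with batch size $P$ have no common limit point as $M\to\infty$ and $\alpha\to0$, whatever the relation between $M$ and $\alpha$. For a suitable compactly supported $\mu_0$, the same holds for the predictions of the network on the training set.
\end{theorem}

Hence no equation formulated in terms of the loss and the initial distribution alone can describe the limit.

The mechanism is local. Let $r=r(\mu_0)$, and let $w_*$ lie on exactly one of the kinks $\{w\cdot\theta_i=0\}$. After relabelling, $w_*\cdot\theta_0=0$. With $S=\{i:w_*\cdot\theta_i>0\}$, define
\begin{equation}\label{eq:Dpq}
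 D=\frac1n\sum_{i\in S}r_i\,w_*\cdot\theta_i,\qquad
 p=\frac1n\sum_{i\in S}r_i\,\theta_i\cdot\theta_0,\qquad
 q=\frac1n r_0|\theta_0|^2 .
\end{equation}
We call $x_*=(0,w_*)$ a \emph{ridge point} if
\begin{equation}\label{eq:ridge}
 Dq>0\qquad\text{and}\qquad p(p+q)<0 .
\end{equation}
Near $x_*$, the averaged motion of $a$ and $z=w\cdot\theta_0$ is, to leading order,
\[
 \dot a=D,\qquad \dot z=a\,\big(p+q\,\I_{\{z>0\}}\big).
\]
Suppose that $q<0$. While $a>0$, the kink attracts from both sides and collects an open set of neurons. When $a$ changes sign, both velocities reverse at once, and each of these neurons has to choose a side. The choice is made by a bounded number of batches, however small $\alpha$ is. This leads to our second main result.

\begin{theorem}[See Theorems~\ref{thm:branch} and~\ref{thm:nonunique}]
Let $\mu_0$ have a finite second moment and a positive continuous density, and suppose that there is a ridge point.
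\begin{enumerate}[(i)]
\item With probability tending to one as $M\to\infty$, the initialization is such that the SGD trajectory has no deterministic limit as $\alpha\to0$, for any fixed batch size.
\item The mean-field equation has at least two solutions started from $\mu_0$, on arbitrarily short time intervals.
\end{enumerate}
\end{theorem}

Ridge points are common. If the inputs are linearly independent, it is enough that two of them form an obtuse angle and have residuals of the same sign, see Remark~\ref{rem:common}.

The approach is related to that of Gess, Gvalani and Konarovskyi \cite{GGK}. They treat the sampling noise as one noise that acts on all neurons, and they keep it instead of averaging it out. After the measure is frozen in the coefficients, this noise drives a flow of single neurons, from which the measure is recovered by superposition. We also keep the noise, and we reduce the problem to one neuron driven by the batches and by an arbitrary adapted sequence of residuals, so that nothing needs to be known about the rest of the network. For ReLU the flow has no deterministic limit, and we do not pass to Gaussian noise, because only boundedly many batches matter. The new ingredients are the ridge mechanism and the estimates for the resulting exit problem.

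We do not prove that SGD converges for a fixed batch size, and we do not compute the exit probabilities. We bound them well enough to separate the limit points. The batch size $P$ in the first theorem is large, and the neurons that we track up to time $t$ have mass of order $t^3$. Thus the results concern the validity of the limit theorem and do not measure the size of the effect in practice. Initializations with $|a|\ge|w|$, for which the gradient flow preserves the sign of $a$, are not covered.

\subsection{Overview of the literature}

The law of large numbers for shallow networks with regular activation goes back to \cite{CB18,MMN,RV,SS}, and mini-batches are treated in \cite{DGMN}. Approximations that retain the noise are developed in \cite{GGK,GKK}, and on the Wasserstein space in \cite{OLY}. For Lipschitz coefficients, it is proved in \cite{GGK} that neurons follow a flow of maps and that atoms never split. For ReLU, gradient flows have been constructed under regularity assumptions on the input distribution, in \cite{Wo} at infinite width and in \cite{EJRW} at finite width. These assumptions exclude finite training sets. The obstacles posed by ReLU are also discussed in \cite{CB20}.

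In finite dimension, the limit points of non-smooth SGD solve a differential inclusion \cite{BHS05,BHS22,DDKL}. These results do not say which solutions are selected. It is known that the inclusion can have several solutions for ReLU networks, and the analysis in \cite{LLWA}, for instance, uses a non-branching assumption. We are not aware of earlier results showing that SGD branches from an open set of initializations, or that its mean-field limit depends on the batch size.

Random selection among the solutions of an ordinary differential equation by vanishing noise goes back to Bafico and Baldi \cite{BB}. Closest to our mechanism is the work of Jeffrey \cite{Je} and Simpson \cite{Si} on two-fold singularities of piecewise smooth systems, where sliding trajectories reach a point of forward non-uniqueness and small perturbations decide how they continue. In a ReLU network such points are present on open sets of data, because the outer weight multiplies the velocities on both sides of a kink.

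\subsection{Outline of the paper}

Section~\ref{sec:superposition} introduces the mean-field equation and shows that all limit points of SGD solve it. Section~\ref{sec:branching} analyses a neuron near a ridge point and proves the second theorem. The dependence on the batch size is proved in Section~\ref{sec:batch}.

\subsection{Basic notation}

We write $\langle\varphi,\mu\rangle=\int\varphi\,d\mu$. The space $\cP_2(E)$ of probability measures with finite second moment carries the Wasserstein distance $\W_2$, and $\mu_0\in\cP_2(\R^{1+d})$ throughout. The $\sigma$-field $\F_k$ is generated by the initialization and $\xi^0,\dots,\xi^{k-1}$. We set $r^k=r(\mu^k)$ and $\bar\xi=(\frac1n,\dots,\frac1n)$, so that $\e\xi^k=\bar\xi$ and $\e|\xi^k-\bar\xi|^2\le1/P$. The sets $\{z>0\}$ and $\{z\le0\}$ are called the \emph{right} side, or side $+$, and the \emph{left} side, or side $-$. The constants $c,C>0$ may change from line to line.

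\section{Mean-field equation and superposition principle}\label{sec:superposition}

This section identifies the equation that all limit points of \eqref{eq:sgd} satisfy. Let $H(z)=\{\I_{\{z>0\}}\}$ for $z\ne0$ and $H(0)=[0,1]$, and define the compact convex set
\[
 \cV(x,r)=\Big\{\frac1n\sum_i r_i\,g_i(x,s_i):\ s_i\in H(w\cdot\theta_i)\Big\}.
\]
Away from the kinks, $\cV(x,r(\mu))$ consists of the negative Wasserstein gradient of the loss.

\begin{definition}
A measure $\Pi\in\cP_2(\cC_T)$, where $\cC_T=C([0,T];\R^{1+d})$, is a \emph{superposition solution} of the mean-field equation if $\Pi$-almost every path is Lipschitz and satisfies
\begin{equation}\label{eq:inclusion}
 \dot x(t)\in\cV\big(x(t),r(\mu_t)\big)\quad\text{for a.e. }t,
\end{equation}
where $\mu_t$ are the time marginals of $\Pi$.
\end{definition}

Besides SGD we will use an \emph{auxiliary scheme}. It is given by \eqref{eq:sgd} with $P=1$, except that each neuron replaces the indicator for the point $i=0$ by zero during $\lceil\alpha^{-1/2}\rceil$ consecutive steps. These steps start at the first time at which its outer weight is non-positive. For either scheme, let $\Pi^{M,\alpha}$ be the empirical measure of the paths of the neurons, interpolated linearly with time step $\alpha$.

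\begin{theorem}[Superposition principle]\label{thm:superposition}
There is $T_0>0$ with the following property. Along any sequence with $M\to\infty$ and $\alpha\to0$, and for any batch sizes, the laws of $\Pi^{M,\alpha}$ on $\cP_2(\cC_{T_0})$ are tight. Every limit point is concentrated on superposition solutions started from $\mu_0$. The same holds for the auxiliary scheme.
\end{theorem}

The proof is an adaptation of the compactness argument in \cite{BHS05,BHS22}. It starts from a deterministic bound.

\begin{lemma}\label{lem:apriori}
There are $T_0,C>0$ with $CT_0\le\frac12$, depending only on the data and on a bound for the second moment of $\mu^0$, such that for both schemes, all $\alpha\le T_0$ and all $k\le T_0/\alpha$,
\[
 |x_j^k|\le2|x_j^0|,\qquad |x_j^{k+1}-x_j^k|\le C\alpha|x_j^0|,\qquad |r^{k+1}-r^k|\le C\alpha .
\]
\end{lemma}

\begin{proof}
We have $|g_i(x,s)|\le|\theta_i||x|$ and $|\Phi_i(x)-\Phi_i(x')|\le|\theta_i|(|x|+|x'|)|x-x'|$. If the first bound holds at step $k$ for all $j$, then $|r^k|\le C$, and the other two follow. Summing the second bound continues the induction as long as $Ck\alpha\le1$.
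\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:superposition}]
Since $\W_2(\mu^0,\mu_0)\to0$ in probability, we may discard the event that the second moment of $\mu^0$ exceeds that of $\mu_0$ by more than one. By Lemma~\ref{lem:apriori}, each path then has Lipschitz constant at most $C|x(0)|$. Together with the convergence of $\mu^0$, this gives tightness and the Lipschitz property in the limit.

Replace $H(z)$ in the definition of $\cV$ by the larger interval $[(mz)_+\wedge1,\,(1+mz)_+\wedge1]$, and let $\Sigma_m(x,r,\cdot)$ be the support function of the resulting set. It is locally Lipschitz, and it decreases to the support function of $\cV(x,r)$ as $m\to\infty$. The functional
\[
 \Delta_m(x,r)=1\wedge\sup_{s\le t,\ |v|\le1}\Big(v\cdot(x(t)-x(s))-\int_s^t\Sigma_m(x(u),r(u),v)\,du\Big)
\]
is non-negative, bounded and continuous in the pair of paths.

In \eqref{eq:sgd}, the increment of $x_j$ is an element of $\alpha\cV(x_j^k,r^k)$ plus a martingale difference of size at most $C\alpha|x_j^0|$. By Doob's inequality, the maximum of this martingale has conditional second moment at most $C\alpha|x_j^0|^2$. The modified steps of the auxiliary scheme contribute at most $C\sqrt\alpha|x_j^0|$ in total. Hence $\e\int\Delta_m(x,r)\,\Pi^{M,\alpha}(dx)\to0$, where $r$ is the residual path of $\Pi^{M,\alpha}$.

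The residual path depends continuously on the measure. For a limit $\Pi$, therefore, almost surely $\Delta_m=0$ $\Pi$-almost everywhere, for all $m$. Letting $m\to\infty$ and differentiating in $t$ for a countable dense set of $v$, we obtain \eqref{eq:inclusion}.
\end{proof}

\section{Branching at a ridge point}\label{sec:branching}

We now study the neurons that pass close to a ridge point.

\begin{assumption}\label{ass:ridge}
The point $x_*=(0,w_*)$ satisfies $w_*\cdot\theta_0=0$ and $w_*\cdot\theta_i\neq0$ for $i\ne0$. The numbers \eqref{eq:Dpq}, computed with $r=r(\mu_0)$, satisfy \eqref{eq:ridge}.
\end{assumption}

\begin{remark}\label{rem:common}
Let the inputs be linearly independent, and let $r_0r_1>0$ and $\theta_0\cdot\theta_1<0$. Exchanging the two points if necessary, we have $|r_0||\theta_0|\ge|r_1||\theta_1|$. Choose $w_*$ with $w_*\cdot\theta_0=0$, $w_*\cdot\theta_1=1$ and $w_*\cdot\theta_i=-1$ otherwise. Then $Dq>0$, $pq<0$ and $|p|<|q|$, so Assumption~\ref{ass:ridge} holds.

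For example, let $\mu_0$ be symmetric in $a$, so that $r=y$, and fix non-zero labels. If the $n\le d$ inputs are independent with a centrally symmetric density, then a ridge point exists with probability at least $1-2^{-\lfloor n/4\rfloor}$. Indeed, there are $\lfloor n/4\rfloor$ disjoint pairs with labels of equal sign, and each of them forms an obtuse angle with probability $\frac12$.
\end{remark}

\begin{theorem}[Branching]\label{thm:branch}
Let Assumption~\ref{ass:ridge} hold. For every sufficiently small $t>0$ there are a non-empty open set $B\subset\R^{1+d}$ and numbers $\kappa,\eps_0>0$ with the following property. For every batch size $P$ there is $c_P>0$ such that, for every $M$, every deterministic initialization with $\W_2(\mu^0,\mu_0)\le\eps_0$ and every neuron with $x_j^0\in B$,
\[
 \liminf_{\alpha\to0}\p\big(\pm w_j^{\lfloor t/\alpha\rfloor}\cdot\theta_0\ge\kappa\big)\ge c_P\qquad\text{for both signs.}
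\]
\end{theorem}

If $\mu_0$ has full support, an independent initialization satisfies these hypotheses for a positive fraction of the neurons, with probability tending to one as $M\to\infty$.

\begin{theorem}[Non-uniqueness]\label{thm:nonunique}
Let Assumption~\ref{ass:ridge} hold, and let $\mu_0$ have a density that is continuous and positive at $x_*$. For every $T\in(0,T_0]$ there are two superposition solutions on $[0,T]$, started from $\mu_0$, whose time marginals differ.
\end{theorem}

The recursion \eqref{eq:sgd} is invariant under $(a,y)\mapsto(-a,-y)$. We may therefore assume that $q<0$. Then $D<0$, and
\[
 b_-:=p>0,\qquad b_+:=-(p+q)>0,\qquad \gamma:=\min(b_-,b_+).
\]
From now on, $c$ and $C$ depend only on the inputs, on $w_*$, on upper bounds for $|r|$ and the second moment of $\mu_0$, and on lower bounds for $|D|$ and $b_+$. They do not depend on $b_-$, $P$, $M$ or $\alpha$.

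\subsection{The rescaled chain}

Introduce the linear forms
\[
 \hat\delta(\xi)=\frac1{|D|}\sum_{i\in S}\xi_ir_i\,w_*\cdot\theta_i,\qquad
 \hat p(\xi)=\sum_{i\in S}\xi_ir_i\,\theta_i\cdot\theta_0,\qquad
 \hat q(\xi)=\xi_0r_0|\theta_0|^2 .
\]
Their values at $\bar\xi$ are $-1$, $p$ and $q$. For a neuron $(a^k,w^k)$ put
\[
 A_k=\frac{a^k}{\alpha|D|},\qquad Z_k=\frac{w^k\cdot\theta_0}{\alpha^2|D|},\qquad G_k=\I_{\{Z_k>0\}} .
\]
Let $\eps\in(0,\frac12)$. If $\rho$, $t$ and $\eps_0$ are small enough, $|x^0-x_*|\le5\rho$ and $\W_2(\mu^0,\mu_0)\le\eps_0$, then Lemma~\ref{lem:apriori} keeps $x^k$ close to $x_*$ and $r^k$ close to $r$ for $k\le t/\alpha$. Thus \eqref{eq:sgd} gives
\begin{equation}\label{eq:chain}
\begin{split}
 A_{k+1}&=A_k+\hat\delta(\xi^k)+e_k,\\
 Z_{k+1}&=Z_k+A_k\big(\hat p(\xi^k)+\hat q(\xi^k)G_k+e_k'\big),
\end{split}
\qquad |e_k|,|e_k'|\le\eps .
\end{equation}
After time $t/\alpha$ we continue \eqref{eq:chain} with $e_k=e_k'=0$. Any adapted solution of \eqref{eq:chain} is called an \emph{$\eps$-chain}. The rest of the network enters only through $e$ and $e'$. For the auxiliary scheme, $G_k$ is set to zero during the modified steps.

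The averaged motion on the side $\pm$ conserves the quantity
\[
 I_k^\pm=Z_k\mp\tfrac12b_\pm A_k^2 .
\]
Let $0<\eta\le1$. For a stopping time $\tau$ and an $\F_\tau$-measurable $K\ge n/\eta$, let $\cR(\tau,K)$ be the event that
\begin{equation}\label{eq:regular}
 \Big|\sum_{k=\tau}^{\tau+m-1}(\xi^k-\bar\xi)\Big|\le\eta(K+m)\qquad\text{for all }m\ge0 .
\end{equation}

\begin{lemma}\label{lem:regular}
We have $\p(\cR(\tau,K)^c\mid\F_\tau)\le C/(P\eta^2K)$. Let $\eps\le\eta$, $|A_\tau|\le4K$ and $l=\tau+m$, and suppose that \eqref{eq:regular} holds up to time $l$. Then
\begin{equation}\label{eq:A}
 |A_l-A_\tau+m|\le C\eta(K+m).
\end{equation}
If moreover $\tau\le j\le l$ and $G_k=1$ for $j\le k<l$, then
\begin{equation}\label{eq:I}
 |I^+_l-I^+_j|\le C\eta(K+m)^2 .
\end{equation}
The same bound holds for $I^-$ if $G_k=0$ for $j\le k<l$.
\end{lemma}

\begin{proof}
The probability bound follows from Doob's inequality, applied for $m\le K$ and for $2^{i-1}K<m\le2^iK$, $i\ge1$. Summing the first line of \eqref{eq:chain} gives \eqref{eq:A}. For $G_k=1$ and $G_k=0$, respectively,
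\[
 I^\pm_{k+1}-I^\pm_k=A_k\,\ell^\pm(\xi^k)+O(\eps|A_k|+1),
\]
where $\ell^+=\hat p+\hat q-b_+\hat\delta$ and $\ell^-=\hat p+b_-\hat\delta$. Both forms vanish at $\bar\xi$. Since $|A_k|\le C(K+m)$ and $|A_{k+1}-A_k|\le C$, summation by parts and \eqref{eq:regular} bound the sum of the main terms by $C\eta(K+m)^2$. The remainders obey the same bound, because $\eps\le\eta$ and $\eta K\ge1$.
\end{proof}

Unless stated otherwise, we take
\[
 \eta=c_0\gamma,\qquad \eps\le\eta,\qquad K\ge C/\eta .
\]
The small constant $c_0$ will be decreased finitely many times. The constants that multiply $\eta$ below do not depend on it. Note that when $|A_k|\le CK$, a single step changes $Z$ by at most $CK\le C\eta K^2$.

\begin{lemma}\label{lem:confine}
There is a constant $C_1$ such that the following holds for SGD whenever \eqref{eq:regular} holds up to the time in question.
\begin{enumerate}[(a)]
\item Let $0<A_\tau\le4K$. For all $l\ge\tau$ up to and including the first time at which $A\le0$,
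\[
 |Z_l|\le\Big(|Z_\tau|-\frac\gamma2(A_\tau^2-A_l^2)\Big)_++C\eta K^2 .
\]
\item Let $-4K\le A_\tau\le0$ and $\pm Z_\tau\ge C_1\eta K^2$. Then $\pm Z_l>0$ for all $l\ge\tau$.
\end{enumerate}
For the auxiliary scheme, (a) holds if $A$ has been positive up to time $\tau$, and (b) holds with the minus sign.
\end{lemma}

\begin{proof}
(a) By \eqref{eq:A}, $l-\tau\le CK$, and $A_j^2-A_l^2\ge-C\eta K^2$ for $\tau\le j\le l$. Let $j\ge\tau$ be the smallest time such that $Z$ is on one side throughout $[j,l]$. By \eqref{eq:I},
\[
 |Z_l|\le|Z_j|-\tfrac\gamma2(A_j^2-A_l^2)+C\eta K^2 .
\]
Either $j=\tau$, or $Z$ has just changed side at time $j$ and $|Z_j|\le CK$. The claim follows in both cases.

(b) Let $l=\tau+m$, and suppose that $Z$ has kept its side before time $l$. As $A_\tau\le0$, \eqref{eq:A} gives $A_l^2-A_\tau^2\ge m^2-C\eta(K+m)^2$. By \eqref{eq:I},
\[
 \pm Z_l\ge C_1\eta K^2+\tfrac12b_\pm m^2-C\eta(K^2+m^2).
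\]
This is positive if $C_1$ is large and $c_0$ is small, and we conclude by induction on $l$.

For the auxiliary scheme, (a) only involves steps before the modification, and the modification has no effect on the left side.
\end{proof}

We say that the chain is \emph{captured at scale $K$} at a stopping time $\sigma$ if $A_k>0$ for $k\le\sigma$, $A_\sigma>2K$ and $|Z_\sigma|\le\gamma A_\sigma^2/4$. The next lemma brings a captured chain from an arbitrarily large value of $A$ down to the scale $K$.

\begin{lemma}\label{lem:approach}
Let the chain be captured at scale $K$ at time $\sigma$. There is a stopping time $\tau\ge\sigma$ such that $A$ is positive up to time $\tau$, $K/2\le A_\tau\le2K$, and
\begin{equation}\label{eq:good}
 |Z_\tau|\le C\eta K^2
\end{equation}
with probability at least $1-C/(P\eta^2K)$, conditionally on $\F_\sigma$.
\end{lemma}

\begin{proof}
Put $\tau_0=\sigma$ and $K_j=A_{\tau_j}$, and let $\tau_{j+1}$ be the first time after $\tau_j$ at which $A\le K_j/2$. These times are finite, since $A$ has a negative drift, and $K_j/3\le K_{j+1}\le K_j/2$. Let $J$ be the first index with $K_J\le2K$, and let $\tau=\tau_J$.

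If $|Z_{\tau_j}|\le\gamma K_j^2/4$ and $\cR(\tau_j,K_j)$ occurs, then Lemma~\ref{lem:confine}(a) yields
\[
 |Z_{\tau_{j+1}}|\le C\eta K_j^2\le\gamma K_{j+1}^2/4 .
\]
Hence \eqref{eq:good} holds unless $\cR(\tau_j,K_j)$ fails for some $j<J$. Since $\sum_{j<J}1/K_j\le1/K$, Lemma~\ref{lem:regular} bounds the probability of this event.
\end{proof}

\subsection{Exit probabilities}

Let $E^\pm(L)$ be the event that there is a time $l$, with $|A_l|\le L$ and $|Z_l|\le L^2$, from which on $Z$ stays on the side $\pm$. We say that a scheme has the \emph{exit bounds} $\pi^\pm$ if there are $\eps>0$ and $K,L=o(1/\alpha)$ such that, for all small $\alpha$,
\[
 \p\big(E^\pm(L)\mid\F_\sigma\big)\ge\pi^\pm
\]
whenever an $\eps$-chain is captured at scale $K$ at time $\sigma$. Below we always have $L=CK$. The bound on $|Z_l|$ then follows from \eqref{eq:good}, since $l-\tau\le CK$.

\begin{proposition}\label{pro:exit}
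SGD with any batch size $P$ has positive exit bounds $\pi^+$ and $\pi^-$, and $\eps$ can be chosen independently of $P$. For the auxiliary scheme, every $\pi^-<1$ is an exit bound.
\end{proposition}

\begin{proof}
For SGD, fix $K$ so large that the failure probabilities in Lemmas~\ref{lem:regular} and~\ref{lem:approach} are at most $\frac12$. We start at the time $\tau$ of Lemma~\ref{lem:approach}, on the event \eqref{eq:good}, and prescribe the next $CK$ batches at most. Each of them will consist of $P$ copies of one point, which has probability $n^{-P}$.

We use two kinds of sequences. The \emph{full cycle} runs periodically through all points, and it satisfies \eqref{eq:regular}. The \emph{reduced cycle} runs periodically through the points $i\ne0$. It satisfies \eqref{eq:regular} with $\bar\xi$ replaced by the uniform distribution $\bar\xi'$ on these points. Along the reduced cycle $\hat q(\xi^k)=0$, while $\ell^-(\bar\xi')=0$ and $\hat\delta(\bar\xi')=-n/(n-1)$. The proof of Lemma~\ref{lem:regular} therefore shows that $A$ decreases at speed $n/(n-1)$, and that $I^-$ changes by at most $C\eta K^2$ within $CK$ steps, on whichever side $Z$ is.

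To exit on the right, follow the reduced cycle until $A\le0$. At that time
\[
 Z\ge\tfrac18b_-K^2-C\eta K^2\ge C_1\eta K^2 .
\]
To exit on the left, follow the full cycle until $A\le0$. Then $|Z|\le C\eta K^2$ by Lemma~\ref{lem:confine}(a). Continue with the reduced cycle until $A\le-K$. At that time
\[
 Z\le-\tfrac12b_-K^2+C\eta K^2\le-C_1\eta K^2 .
\]
In both cases, Lemma~\ref{lem:confine}(b) keeps $Z$ on its side with conditional probability at least $\frac12$. Hence $\pi^\pm=\frac14n^{-CPK}$ are exit bounds.

For the auxiliary scheme take $K=\lceil\alpha^{-1/2}\rceil$, so that all failure probabilities tend to zero. On \eqref{eq:good} and $\cR(\tau,K)$ we have $|Z|\le C\eta K^2$ at the first time with $A\le0$. During the next $K$ steps $G=0$. By Lemma~\ref{lem:regular}, at the end of these steps $A=-K+O(\eta K)$ and $Z\le-\frac14b_-K^2\le-C_1\eta K^2$. Lemma~\ref{lem:confine}(b) completes the proof.
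\end{proof}

\subsection{From the chain to the network}

Fix a small $t>0$ and let $N=t/\alpha$. As an index, $N$ stands for $\lfloor N\rfloor$. We use the coordinates
\[
 \sa=\frac{a}{|D|t},\qquad \sz=\frac{w\cdot\theta_0}{|D|t^2},\qquad h=|\sz|-\tfrac12b_\pm\sa^2\ \text{ on the side }\pm .
\]
Along the chain, $\sa=A/N$, $\sz=Z/N^2$ and $h=\pm I^\pm/N^2$. Let $0<\beta\le\min(b_+/200,1/10)$, and consider starting points with $|w-w_*|\le4\rho$ and $|\sa|\le C_0$, for a fixed constant $C_0\ge2$. We call such a point \emph{free} if $h\ge2\beta$, \emph{marginal} if $|h|<2\beta$, and \emph{trapped} if $h\le-2\beta$ and $0\le\sa\le1-\beta$.

\begin{proposition}\label{pro:macro}
Let a scheme have the exit bounds $\pi^\pm$. If $\rho$, $t/\rho$ and $\eps_0$ are small enough, then the following holds as $\alpha\to0$, uniformly over the initializations with $\W_2(\mu^0,\mu_0)\le\eps_0$ and the starting points above.
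\begin{enumerate}[(a)]
\item With probability $1-o(1)$, we have $|\sa_N-\sa_0+1|\le\beta/2$, and a neuron with a free starting point keeps its side and satisfies $h_k>\beta$ for all $k\le N$.
\item For a trapped starting point and either sign, with probability at least $\pi^\pm-o(1)$, the neuron changes side before time $N$, is on the side $\pm$ at time $N$, and satisfies $|h_N|\le\beta/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:regular} with $\tau=0$, $K=C_0N$ and $\zeta=c\beta$ in place of $\eta$, and take $\eps\le\zeta$. The event \eqref{eq:regular} then has probability $1-o(1)$. On this event,
\[
 |\sa_k-\sa_0+k/N|\le C\zeta(1+k/N)\qquad\text{for all }k .
\]
Up to time $N$, moreover, $I^\pm/N^2$ changes by at most $C\zeta$ during any stay on the side $\pm$, including the step that ends it. The modified steps of the auxiliary scheme add only $O(\alpha^{-1/2}/N)=o(1)$ to this bound. This proves (a), since $h>\beta$ prevents a change of side.

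For (b), let $\sigma$ be the time of the first change of side. For $k<\sigma$, $k\le N$, we have $0\le|\sz_k|\le\frac12b_\pm\sa_k^2-\beta$, so that $|\sa_k|\ge c\sqrt\beta$. Now $\sa$ starts from a non-negative value, moves in steps of size $o(1)$, and is negative at time $N$. Hence $\sigma<N$, and $A_k\ge c\sqrt\beta N$ for $k\le\sigma$. Also $|Z_\sigma|\le CA_\sigma$. Thus, with probability $1-o(1)$, the chain is captured at time $\sigma$ at any given scale $K=o(N)$. Consequently $\p(E^\pm(L))\ge\pi^\pm-o(1)$.

At the time $l$ in the definition of $E^\pm(L)$, both $\sa_l$ and $h_l$ are $o(1)$. Since $\sa_k\le-\beta/2$ for $k\ge N$, we have $l<N$. Therefore $|h_N|\le C\zeta+o(1)\le\beta/2$.
\end{proof}

The open set
\[
 B=\{0.45<\sa<0.55,\ \ 0<\sz<b_+/50,\ \ |w-w_*|<\rho\}
\]
consists of trapped points, since $h\le-0.08\,b_+$ on $B$.

\begin{proof}[Proof of Theorem~\ref{thm:branch}]
Take $\beta=\min(\gamma/200,1/10)$, and apply Propositions~\ref{pro:exit} and~\ref{pro:macro} to a neuron started in $B$. With probability at least $\pi^\pm-o(1)$, it is on the side $\pm$ at time $N$, with $|\sa_N|\ge0.4$ and $|h_N|\le\beta/2$. Then $\pm\sz_N\ge0.08\gamma-\beta/2\ge\gamma/20$.
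\end{proof}

To detect the branching in the empirical measure, choose a continuous $\varphi:\R^{1+d}\to[0,1]$ such that
\begin{align*}
 \varphi&=1\ \text{ on }\ \{-0.6\le\sa\le-0.4,\ \sz>0,\ |h|\le\beta/2,\ |w-w_*|\le2\rho\},\\
 \varphi&=0\ \text{ outside }\ \{-0.7\le\sa\le-0.3,\ \sz>0,\ |h|\le\beta,\ |w-w_*|\le3\rho\}.
\end{align*}
Both sets are at a positive distance from the kink. Let $m_*$ be the density of $\mu_0$ at $x_*$, and put $V=m_*t^3\rho^{d-1}$.

\begin{corollary}\label{cor:mass}
Let $\mu_0$ have a density that is continuous and positive at $x_*$, and let a scheme have the exit bounds $\pi^\pm$. If $\rho$ and $t/\rho$ are small enough, then, as $M\to\infty$ and $\alpha\to0$,
\[
 c\,\pi^+V\le\liminf\e\langle\varphi,\mu^N\rangle\le\limsup\e\langle\varphi,\mu^N\rangle\le C(\beta+1-\pi^-)V .
\]
\end{corollary}

\begin{proof}
By exchangeability, $\e\langle\varphi,\mu^N\rangle=\e\varphi(x_1^N)$. We condition on the initialization, which satisfies $\W_2(\mu^0,\mu_0)\le\eps_0$ with probability tending to one. A bounded set of area $s$ in the $(\sa,\sz)$-plane, with $|w-w_*|$ restricted to be at most $\rho$ or $4\rho$, has $\mu_0$-measure between $csV$ and $CsV$.

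In particular, $\mu_0(B)\ge cV$. By Proposition~\ref{pro:macro}, a neuron started in $B$ ends in $\{\varphi=1\}$ with probability at least $\pi^+-o(1)$. This gives the lower bound.

Conversely, suppose that $\varphi(x_1^N)>0$. Lemma~\ref{lem:apriori} shows that the starting point satisfies $|w-w_*|\le4\rho$ and $|\sa_0|\le C_0$, for a suitable $C_0$. By Proposition~\ref{pro:macro}(a), outside an event of probability $o(1)$ we have $0.2\le\sa_0\le0.8$ and the starting point is not free. The marginal points have measure at most $C\beta V$. The trapped points have measure at most $CV$, and from each of them the neuron ends on the right with probability at most $1-\pi^-+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonunique}]
Let $\pi^+>0$ be an exit bound for SGD with $P=1$. Choose $\beta$ so small that $2C\beta<c\pi^+$, with the constants of Corollary~\ref{cor:mass}. By Proposition~\ref{pro:exit}, $\pi^-=1-\beta$ is an exit bound for the auxiliary scheme. Take $\rho$ and $t\le T$ small enough for both schemes. By Theorem~\ref{thm:superposition}, each scheme has a limit point concentrated on superposition solutions started from $\mu_0$. By Corollary~\ref{cor:mass}, the two limit points give different values of $\e\langle\varphi,\mu_t\rangle$.
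\end{proof}

\section{Mean-field limit and the batch size}\label{sec:batch}

It remains to compare two batch sizes. All limit points below are taken along sequences with $M\to\infty$ and $\alpha\to0$, and the sequences may be different for the two batch sizes.

\begin{theorem}\label{thm:batch}
Let $d\ge2$ and $n\ge4$, and suppose that no two inputs are parallel or orthogonal.
\begin{enumerate}[(i)]
\item Let $\mu_0\in\cP_2(\R^{1+d})$ have a positive continuous density. There are a batch size $P$ and a non-empty open set of labels with the following property. For all labels in this set and all sufficiently small $t>0$, there is $\varphi\in C_c(\R^{1+d})$ such that
\[
 \liminf\e\langle\varphi,\mu^{\lfloor t/\alpha\rfloor}\rangle\ \text{ for batch size }1
 \quad>\quad
 \limsup\e\langle\varphi,\mu^{\lfloor t/\alpha\rfloor}\rangle\ \text{ for batch size }P .
\]
\item There are a batch size $P$ and a non-empty open set of labels with the following property. For all labels in this set, there is a compactly supported, absolutely continuous $\mu_0$ such that the laws of the prediction paths $(\langle\Phi_i,\mu^{\lfloor s/\alpha\rfloor}\rangle)_{i,\,s\le T_0}$ for the batch sizes $1$ and $P$ have no common limit point.
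\end{enumerate}
\end{theorem}

We will use ridge points at which the drift on the left side,
\[
 \lambda:=b_-=\gamma,
\]
is small. With single samples, the noise then carries the neuron back to the kink after the change of sign, and it escapes to the right with a probability that does not vanish with $\lambda$. With large batches, the neuron is almost always on the left when its outer weight changes sign, and it stays there.

In addition to Assumption~\ref{ass:ridge} we require the following. The constants may now also depend on $v_0$.

\begin{assumption}\label{ass:noise}
For batch size one, $\operatorname{Var}\hat p(\xi^0)\ge v_0>0$. Moreover, $w_*\cdot\theta_i<0$ for at least one $i$.
\end{assumption}

\subsection{Single samples}

\begin{proposition}\label{pro:small}
For $P=1$ and all sufficiently small $\lambda$, SGD has an exit bound $\pi^+\ge c$, where $c$ does not depend on $\lambda$.
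\end{proposition}

\begin{proof}
Recall that $\eta=c_0\lambda$. Take $K=C_2\lambda^{-2}$, where $C_2$ is so large that the failure probabilities in Lemmas~\ref{lem:regular} and~\ref{lem:approach} are at most $\frac12$. Let $\tau$ be as in Lemma~\ref{lem:approach}, and let $\tau'$ be the first time with $A\le-K$. On \eqref{eq:good} and $\cR(\tau,K)$ we have
\begin{equation}\label{eq:start}
 \tau'-\tau\le CK,\qquad Z_{\tau'}\ge-C\lambda K^2 .
\end{equation}
Indeed, if $Z_{\tau'}\le0$, then the current stay on the left began at time $\tau$ or with a change of side, hence at a point with $|Z|\le C\eta K^2$. The bound for $I^-$ in Lemma~\ref{lem:regular} gives the claim. Thus \eqref{eq:good} and \eqref{eq:start} hold with probability at least $\frac14$.

During the next $m\le cK$ steps we have $-2K\le A_k\le-K/2$. Since $\hat q\le0$, the term $A_k\hat q(\xi^k)G_k$ is non-negative. Therefore
\[
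 Z_{\tau'+m}\ge Y_m-C\lambda K^2,\qquad Y_m=\sum_{k=\tau'}^{\tau'+m-1}A_k\big(\hat p(\xi^k)-p\big).
\]
The martingale $Y$ has increments bounded by $CK$, with conditional variances at least $cK^2$.

Take $m=Jm'$ with $m'=\lfloor cK/J\rfloor$, and split the sum into $J$ blocks of length $m'$. Conditionally on the past, the increment $U$ over a block satisfies $\e U=0$ and $\e U^2\ge cm'K^2$. By Burkholder's inequality, $\e U^4\le C(m'K^2)^2$. H\"older's inequality gives $\e U_+=\frac12\e|U|\ge c\sqrt{m'}K$. By the Paley--Zygmund inequality, $U\ge c\sqrt{m'}K$ with conditional probability at least $c$. Hence, with probability at least $c^J$,
\[
 Y_m\ge c\sqrt J\,K^{3/2}=c\sqrt{J/C_2}\;\lambda K^2 .
\]
We can choose $J$, independently of $\lambda$, so that this implies $Z_{\tau'+m}\ge C_1\eta K^2$. By Lemma~\ref{lem:confine}(b), the chain then stays on the right with conditional probability at least $\frac12$.
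\end{proof}

\subsection{Large batches}

\begin{proposition}\label{pro:large}
For all sufficiently small $\lambda$ and $\lambda^{-3}\le P\le9\lambda^{-3}$, SGD has the exit bound $\pi^-=1-C\lambda^{1/2}$.
\end{proposition}

\begin{proof}
Take $K=\lambda^{-2}$ and $\eps=\lambda^4$. The failure probabilities in Lemmas~\ref{lem:regular} and~\ref{lem:approach} are $O(\lambda^3)$. We start at the time $\tau$ of Lemma~\ref{lem:approach}, on the event \eqref{eq:good}. Let $\mathcal A$ be the event that $|\xi^k-\bar\xi|\le\lambda^{5/4}$ for $\tau\le k\le\tau+5K$. By Hoeffding's inequality, $\p(\mathcal A^c)\le CK\exp(-c\lambda^{-1/2})$. On $\mathcal A$, and for these $k$, we have $0.9\le A_k-A_{k+1}\le1.1$ and $Z_{k+1}=Z_k+A_ks_k$, where
\begin{equation}\label{eq:slopes}
 s_k\in[\lambda/2,\,2\lambda]\ \text{ on the left},\qquad s_k\in[-2b_+,\,-b_+/2]\ \text{ on the right}.
\end{equation}
Steps 1--3 are deterministic and take place on $\mathcal A$. Let $\tau'$ be the first time with $A\le2$.

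\emph{Step 1: visits to the right are isolated.} By \eqref{eq:good} and \eqref{eq:slopes}, the chain is on the left after at most $K/10$ steps, with $Z\ge-C\eta K^2$. If $c_0$ is small, it crosses to the right within $K/10$ further steps, at a time when $A\ge K/4$. If $Z_{k-1}\le0<Z_k$ and $A_k>2$, then $Z_k\le4\lambda A_k$, and so
\begin{equation}\label{eq:jump}
 -2b_+A_k\le Z_{k+1}\le-b_+A_k/4 .
\end{equation}
Thus, from the first such crossing until time $\tau'$, each visit to the right lasts one step. In particular, $Z_{\tau'}\le2\lambda A_{\tau'-1}\le7\lambda$.

\emph{Step 2: a criterion for exit on the left.} Suppose that $Z_{\tau'}\le-12\lambda$. At most three further steps have $A>0$, and each of them raises $Z$ by at most $4\lambda$. Afterwards $Z$ decreases. At the first time with $A\le-K$, which is at most $\tau+4K$, we have $Z\le-\lambda K^2/5\le-C_1\eta K^2$. By Lemma~\ref{lem:confine}(b), $E^-(L)$ then occurs, up to an event of probability $O(\lambda^3)$. It therefore suffices to prove that
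\begin{equation}\label{eq:goal}
 \p\big(\mathcal A,\ |Z_{\tau'}|\le12\lambda\big)\le C\lambda^{1/2}.
\end{equation}

\emph{Step 3: the last visit to the right.} Let $j$ be the last time before $\tau'$ with $Z_j>0$. Then
\[
 Z_{\tau'}=Z_{j+1}+\sum_{k=j+1}^{\tau'-1}A_ks_k,
\]
and the sum lies between $c\lambda A_j^2-C\lambda$ and $C\lambda A_j^2$. Together with \eqref{eq:jump}, the bound $|Z_{\tau'}|\le12\lambda$ forces
\[
 c_3/\lambda\le A_j\le C_3/\lambda
\]
for some constants $c_3,C_3$. The chain crosses this range of $A$ in at most $C/\lambda$ steps. By \eqref{eq:jump} and \eqref{eq:slopes}, two visits to the right in this range are at least $c/\lambda$ steps apart. Hence $j$ is one of the first $C$ times $k\ge\tau$ with $Z_k>0$ and $c_3/\lambda\le A_k\le C_3/\lambda$. These are stopping times, and we treat each of them separately.

\emph{Step 4: anti-concentration.} Let $j$ be one of these stopping times, and put $m=\lceil2C_3/\lambda\rceil$. Define
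\[
 \tilde A_k=A_j+\sum_{l=j}^{k-1}\hat\delta(\xi^l),\qquad
 Y=Z_j+A_j\hat q(\xi^j)+\sum_{k=j}^{j+m}(\tilde A_k)_+\,\hat p(\xi^k).
\]
Suppose that $\mathcal A$ occurs and that $j$ is the last visit to the right before $\tau'$. Then $|Y-Z_{\tau'}|\le C\lambda$. Indeed, the errors $e_k,e_k'$ contribute at most $C\eps\lambda^{-2}$. Among the terms with $k\ge\tau'$, at most four are non-zero, and each of them is $O(\lambda)$. So it is enough to bound $\p(\mathcal A,\ |Y|\le C\lambda)$.

Condition on $\F_j$, on $(\xi_i^j)_{i\in S}$ and on all batches after the $j$-th. Then $Y$ is an affine function of $P\xi_0^j$, whose slope has modulus at least $c/(\lambda P)$. The variable $P\xi_0^j$ is binomial with $P(1-\sum_{i\in S}\xi_i^j)$ trials and success probability $1/(n-|S|)$. By Assumption~\ref{ass:noise}, this probability is at most $\frac12$. The number of trials is determined by the conditioning, and it is at least $P/n$ on $\mathcal A$. Each value then has conditional probability at most $CP^{-1/2}$. Consequently,
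\[
 \p\big(\mathcal A,\ |Y|\le C\lambda\big)\le C(1+\lambda^2P)P^{-1/2}\le C\lambda^{1/2}.
\]
This proves \eqref{eq:goal}.
\end{proof}

\subsection{Proof of the main theorem}

We first construct the ridge points.

\begin{lemma}\label{lem:data}
Under the hypotheses of Theorem~\ref{thm:batch} on the inputs, and after relabelling, there is a point $w_*$ with the following property. For every sufficiently small $\lambda_0>0$, there is a non-empty open set of residual vectors $r$ for which Assumptions~\ref{ass:ridge} and~\ref{ass:noise} hold with $q<0$ and $\lambda_0<\lambda<2\lambda_0$. The bounds on $|r|$, $|D|$, $b_+$ and $v_0$ do not depend on $\lambda_0$.
\end{lemma}

\begin{proof}
Move $w$ to $-w$ along a generic great circle, so that the kinks are crossed one at a time. The number of indices with $w\cdot\theta_i>0$ goes from some $k$ to $n-k$ in steps of one. Let $s$ be the value of $|S|$ at a crossing. If $s\in\{0,n-1\}$ at every crossing, this number would stay in $\{0,1\}$ or in $\{n-1,n\}$, which is impossible for $n\ge4$. Hence there is a crossing $w_*$ with $1\le s\le n-2$. Replacing $w_*$ by $-w_*$ if necessary, we have $2\le s\le n-2$. Relabel so that $w_*\cdot\theta_0=0$ and $1,2\in S$.

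The vector $(\theta_0\cdot\theta_2)\theta_1-(\theta_0\cdot\theta_1)\theta_2$ is non-zero and orthogonal to $\theta_0$. After a small perturbation of $w_*$ within $\theta_0^\perp$, it is not orthogonal to $w_*$. We can then solve the two linear equations $D=-1$ and $p=0$ for $r_1$ and $r_2$, with $r_0=-1$ and $r_i=0$ for $i\ge3$. Call the solution $r^*$.

At $r^*$ we have $b_+=-q>0$. For batch size one, $\hat p(\xi^0)$ vanishes if the point $0$ is drawn, and it is non-zero for one of the points $1,2$. So its variance is positive. These properties hold uniformly in a ball around $r^*$. Since $p$ is a non-zero linear function of $r$, the part of this ball with $\lambda_0<p<2\lambda_0$ is open and non-empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:batch}]
Take the set of residuals from Lemma~\ref{lem:data}, and let $P=\lceil\lambda_0^{-3}\rceil$. The corresponding labels $y_i=r_i+\langle\Phi_i,\mu_0\rangle$ form an open set.

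(i) By Corollary~\ref{cor:mass} and Propositions~\ref{pro:small} and~\ref{pro:large}, the lower limit for batch size $1$ is at least $cV$. The upper limit for batch size $P$ is at most $C(\beta+\lambda^{1/2})V$. The constants depend neither on $\beta$ nor on $\lambda$. It suffices to choose $\beta$ and $\lambda_0$ small, and then $\rho$ and $t$.

(ii) Let $y$ belong to the set of Lemma~\ref{lem:data}, and let $\mu_0$ be uniform on the ball of radius $4\rho$ around $x_*$. This law is symmetric in $a$, so $r(\mu_0)=y$. Proposition~\ref{pro:macro} depends on $\mu_0$ only through $r(\mu_0)$ and a bound for its second moment. We can therefore choose $\rho$ and $t$ small enough for it to apply, with $\eps<\min(\lambda,\beta)$.

Let $\Pi$ be a random limit of $\Pi^{M,\alpha}$ for one of the two batch sizes, and let $r(\cdot)$ be its residual path. By Theorem~\ref{thm:superposition}, $\Pi$-almost every path satisfies, on $[0,t]$,
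\[
 \big|\dot a-D\big|\le\eps|D|,\qquad \dot z=a\,(p+sq+e'),\qquad s\in H(z),\quad |e'|\le\eps .
\]
As long as $z>0$, the path solves a linear differential equation whose coefficients are determined by $r(\cdot)$. Hence the contribution to $\langle\Phi_0,\mu_t\rangle$ of the paths with $z>0$ on all of $[0,t]$ is a measurable functional $F(r(\cdot))$. This functional is the same for both batch sizes.

The remaining contribution comes from the set $\Gamma$ of paths that meet the kink before time $t$ and have $z(t)>0$. Such a path can leave the kink only when $a<0$. A path with $a(0)<0$ and $z(0)\ne0$ never meets the kink. So $\Pi$-almost every path in $\Gamma$ has $a(0)\ge0>a(t)$. This gives $0\le\sa_0\le1+\beta$, $|\sz_0|\le C$ and $|a(t)|z(t)\le Ct^3$. It follows that
\[
 Q:=\int_\Gamma|a(t)|\,z(t)\,d\Pi=F(r(\cdot))-y_0+r_0(t)
\]
is a function of the prediction path alone.

For batch size $1$, consider the paths that start in $\bar B$, meet the kink before time $t$, and satisfy $\sa\le-0.4$ and $\sz\ge b_+/20$ at time $t$. They form a closed subset of $\Gamma$. By Propositions~\ref{pro:macro} and~\ref{pro:small} and the portmanteau theorem, its expected $\Pi$-measure is at least $cV$. Thus $\e Q\ge ct^3V$.

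For batch size $P$, apply the portmanteau theorem to the open events $\{\min|\sz|<\beta/2\}$ and $\{z(t)>0\}$. The boundaries of the sets of free and of trapped starting points are $\mu_0$-null. By Proposition~\ref{pro:macro}(a), free starting points do not contribute to $\Gamma$. By Propositions~\ref{pro:macro}(b) and~\ref{pro:large}, trapped starting points contribute at most $C\lambda^{1/2}V$ to $\e\,\Pi(\Gamma)$. All other starting points of paths in $\Gamma$ are marginal or satisfy $|\sa_0-1|\le\beta$, and they have measure at most $C\beta V$. Thus $\e Q\le C(\beta+\lambda^{1/2})t^3V$.

For small $\beta$ and $\lambda_0$, the two bounds on $\e Q$ are incompatible. By Theorem~\ref{thm:superposition}, every limit point of the laws of the prediction paths comes from some limit $\Pi$. Hence the two batch sizes have no common limit point.
\end{proof}

\end{document}
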